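\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\title[Horofunctions and isometries of the arc metric]{Horofunctions and isometries of Teichm\"uller spaces of surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini, Liu, Papadopoulos and Su identified the horofunction compactification of the arc metric with Thurston's compactification. We extend their theorem to the Teichm\"uller spaces of all hyperbolic $2$-orbifolds of finite area, show that every horofunction is a Busemann point, and compute the detour cost. We then prove their conjecture on the isometries of the arc metric, in a local form. Every isometry between connected open subsets of Teichm\"uller spaces of surfaces with boundary is induced by a homeomorphism of the surfaces, with exactly two exceptions: the pair of pants and the twice-punctured disc each have an additional involution.
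\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of finite type without boundary, with $\chi(\Sigma)<0$, other than the thrice-punctured sphere. Its Teichm\"uller space $\T(\Sigma)$ carries Thurston's asymmetric metric $d$ \cite{Thurston}. Walsh \cite{Walsh} proved that the horofunction compactification of $d$ is Thurston's compactification $\T(\Sigma)\cup\PML(\Sigma)$. He also showed that all horofunctions are Busemann points and computed the detour cost between them. Following the strategy of Ivanov \cite{Ivanov}, he deduced that the isometries of $d$ are mapping classes, apart from a few surfaces of low complexity. The remaining surfaces, and local isometries, were treated by Dumas, Lenzhen, Rafi and Tao \cite{DLRT}, by Pan \cite{Pan}, and by Huang, Ohshika and Papadopoulos \cite{HOP}.

For a surface $S$ with nonempty boundary, the corresponding metric on $\T(S)$ is the \emph{arc metric} of Liu, Papadopoulos, Su and Th\'eret \cite{LPST}. The main theorem of Alessandrini, Liu, Papadopoulos and Su \cite{ALPS} states that its horofunction compactification is again Thurston's compactification. They left open the computation of the detour cost, and they conjectured that, with some exceptional surfaces, the isometry group is the extended mapping class group. Alessandrini and Disarlo \cite{AD} have since proved that the arc metric is geodesic and Finsler, and Pan and Wolf \cite{PW} that it is realized by Lipschitz homeomorphisms when $S$ has no punctures. To our knowledge the conjecture has remained open. It does not follow from the results for surfaces without boundary: doubling embeds $\T(S)$ isometrically in $\T(S^d)$, but the image has half the dimension, and its isometries are not known a priori to extend.

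\bigskip

Here are our results. Let $G$ be a finite subgroup of the extended mapping class group of $\Sigma$. We denote by $\T^G$, $\ML^G$ and $\PML^G$ its fixed sets in $\T(\Sigma)$, $\ML(\Sigma)$ and $\PML(\Sigma)$, and we restrict $d$ to $\T^G$. The space $\T^G$ is the Teichm\"uller space of the orbifold $\Sigma/G$. By Selberg's lemma, every complete hyperbolic $2$-orbifold of finite area is such a quotient. It may be non-orientable and may have cusps, cone points, mirror boundary and corners. Fix a base point $X_0\in\T^G$, and for a nonzero measured lamination $\mu$ put
\[
E_\mu(X)=\max_{\eta\in\ML(\Sigma)\setminus\{0\}}\frac{i(\mu,\eta)}{\ell_\eta(X)},
\qquad
\Phi_\mu(X)=\log\frac{E_\mu(X)}{E_\mu(X_0)}.
\]

\begin{main}\label{thm:horo}
For every $\Sigma$ and $G$, the following hold.
\begin{enumerate}[(i)]
\item The closure of $\T^G$ in Thurston's compactification is $\T^G\cup\PML^G$. The identity of $\T^G$ extends to a homeomorphism from this closure onto the horofunction compactification of $(\T^G,d)$, which sends $[\mu]$ to $\Phi_\mu|_{\T^G}$.
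\item Every horofunction of $(\T^G,d)$ is a Busemann point.
\item Let $\mu,\nu\in\ML^G\setminus\{0\}$ and let $\mu=\sum_j\mu_j$ be the ergodic decomposition of $\mu$. If $\nu=\sum_j c_j\mu_j$, then the detour cost in $(\T^G,d)$ is
\[
H(\Phi_\mu,\Phi_\nu)=\log\max_j c_j+\log\frac{E_\mu(X_0)}{E_\nu(X_0)}.
\]
If $\nu$ is not of this form, then $H(\Phi_\mu,\Phi_\nu)=+\infty$.
\end{enumerate}
\end{main}

For trivial $G$ this is due to Walsh. If $\Sigma=S^d$ and $G$ is generated by the reflection of the double, then $(\T^G,d)$ is $\T(S)$ with the arc metric. In that case part (i) is the main theorem of \cite{ALPS}, and part (iii) is the computation left open there.

We use Theorem \ref{thm:horo} to determine the isometries of the arc metric. A homeomorphism $h:S\to S'$ induces an isometry $h_*:\T(S)\to\T(S')$. Two surfaces have an isometry $\iota$ of a different kind. A hyperbolic pair of pants is the double of a right-angled hexagon, and $\iota$ exchanges the roles of the two triples of alternate sides. The twice-punctured disc has a similar involution, also denoted by $\iota$ (see \S\ref{sec:small}).

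\begin{main}\label{thm:rigid}
Let $S$ and $S'$ be connected orientable surfaces of finite type, with nonempty boundary and negative Euler characteristic. Let $U\subset\T(S)$ and $U'\subset\T(S')$ be nonempty connected open sets, and let $f:U\to U'$ be a bijection preserving the arc metric. Then there is a homeomorphism $h:S\to S'$ such that either
\begin{enumerate}[(i)]
\item $f=h_*|_U$, or
\item $S$ is a sphere with three boundary components or a twice-punctured disc, and $f=(h_*\circ\iota)|_U$.
\end{enumerate}
\end{main}

\begin{maincor}\label{cor:group}
The arc metric on any nonempty open subset of $\T(S)$ determines $S$ up to homeomorphism. The isometry group of $\T(S)$ is the image of the extended mapping class group, except for the sphere with three boundary components, where it is $\mathfrak S_3\times\mathbb Z/2$, and the twice-punctured disc, where it is $\mathbb Z/2$.
\end{maincor}

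The proof of Theorem \ref{thm:horo} rests on the construction, for each $\mu\in\ML^G$, of a path $Z_t$ in $\T^G$ along which $e^{-t}\ell_\eta(Z_t)$ decreases to $i(\mu,\eta)$ for every $\eta$ (Proposition \ref{pro:key}). This replaces the key inequality of \cite{ALPS}, which has an additive error in its lower bound. The argument in \cite{ALPS} starts from stretch lines, which do not respect symmetries. We use Wolf's harmonic map rays \cite{Wolf} instead. For Theorem \ref{thm:rigid}, we first show by analytic continuation that a local isometry is global. The action on the horofunction boundary then shows that it permutes the length functions of arcs and boundary curves, and hyperbolic trigonometry produces the homeomorphism. No rigidity theorem for curve or arc complexes is used, and this is why surfaces of low complexity are covered.

\begin{remark}
For closed $\Sigma$, Pan and Wolf \cite{PW} construct a canonical geodesic ray from any point of $\T(\Sigma)$ to any point of $\PML(\Sigma)$. By its uniqueness this ray lies in $\T^G$ when its endpoints are invariant, which gives another approach to Theorem \ref{thm:horo}(ii) in the absence of punctures. Our proof does not use their results.
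\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Surfaces without boundary}
Measured laminations have compact support. Thurston's metric is
\[
d(X,Y)=\log\max_{\eta\in\ML(\Sigma)\setminus\{0\}}\frac{\ell_\eta(Y)}{\ell_\eta(X)}.
\]
We shall use the following known facts.

\begin{enumerate}[(P1)]
\item \cite[\S3]{Walsh} A sequence $X_n\in\T(\Sigma)$ converges to $[\mu]\in\PML(\Sigma)$ if and only if there are $c_n>0$ such that $c_n\ell_\gamma(X_n)\to i(\mu,\gamma)$ for all simple closed curves $\gamma$. The convergence is then uniform on compact subsets of $\ML(\Sigma)$, and so
\begin{equation}\label{eq:limit}
c_n\,e^{d(X,X_n)}\longrightarrow E_\mu(X)\qquad\text{for all }X\in\T(\Sigma).
\end{equation}
Put $\Phi_Z=d(\cdot,Z)-d(X_0,Z)$ for $Z\in\T(\Sigma)$. Then $Z\mapsto\Phi_Z$ is a continuous map from $\T(\Sigma)\cup\PML(\Sigma)$ to the space of continuous functions on $\T(\Sigma)$, with the topology of locally uniform convergence.

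\item \cite[Lemma 6.4]{Walsh} Let $\mu=\sum_j\mu_j$ be the ergodic decomposition of $\mu$, and let $M(\nu,\mu)\in[0,+\infty]$ be the least $c$ such that $i(\nu,\cdot)\le c\,i(\mu,\cdot)$ on $\ML(\Sigma)$. Then $M(\nu,\mu)=\max_jc_j$ if $\nu=\sum_jc_j\mu_j$, and $M(\nu,\mu)=+\infty$ if $\nu$ is not of this form.

\item \cite{Ker85} For each $\eta\in\ML(\Sigma)$ the function $\ell_\eta$ is real-analytic. Its differential at $X$ is jointly continuous in $(\eta,X)$.

\item \cite[Theorem 5.1]{Thurston} For each $X$, the map $[\eta]\mapsto \mathrm d_X\log\ell_\eta$ from $\PML(\Sigma)$ to $T_X^*\T(\Sigma)$ is injective.

\item (\cite[Corollary 4.2]{Thurston}; see \cite[\S2]{Pan} for this formulation.) Let $\lambda$ be a maximal geodesic lamination with a closed leaf, and let $v$ be the tangent vector at $X$ to the stretch line directed by $\lambda$. Then $\mathrm d_X\log\ell_\eta(v)\le1$ for every nonzero $\eta\in\ML(\Sigma)$, with equality if and only if the support of $\eta$ is contained in $\lambda$.
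\end{enumerate}

We write $\nu\le\mu$ if $M(\nu,\mu)\le1$. By (P2), this means that $\mu$ is the sum of $\nu$ and a measured lamination. Since $G$ is finite, every point of $\PML^G$ is the class of an element of $\ML^G$.

\subsection{Horofunctions}
The horofunction compactification of $(\T^G,d)$ is the closure of $\{\Phi_Z|_{\T^G}:Z\in\T^G\}$ in the space of continuous functions on $\T^G$. The added points are the \emph{horofunctions}. A path $c:[0,\infty)\to\T^G$ is an \emph{almost-geodesic} if
\[
d(c(0),c(s))+d(c(s),c(t))-t\longrightarrow0\qquad\text{as }s\to\infty,\ t\ge s.
\]
A horofunction is a \emph{Busemann point} if it is the limit of an almost-geodesic. The \emph{detour cost} between two horofunctions is
\[
H(\xi,\xi')=\inf\ \liminf_{n\to\infty}\big(d(X_0,X_n)+\xi'(X_n)\big),
\]
where the infimum is over the sequences in $\T^G$ converging to $\xi$. These are the definitions used in \cite{Walsh}.

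\subsection{Surfaces with boundary}
Let $S$ be as in Theorem \ref{thm:rigid}. The space $\T(S)$ consists of the marked complete hyperbolic structures of finite area with closed geodesic boundary components, whose lengths are not fixed. Let $\A=\A(S)$ be the set of homotopy classes of essential simple arcs with endpoints on $\partial S$, and let $\B=\B(S)$ be the set of boundary curves. Arcs are represented by geodesics orthogonal to $\partial S$. An \emph{interior curve} is a simple closed curve which is not homotopic to a point, a puncture or a boundary curve.

Let $J$ be the reflection of the double $S^d$. We recall some facts from \cite[\S\S2--3]{ALPS} and \cite{LPST}. Doubling identifies $\T(S)$ with the real-analytic submanifold $\T(S^d)^J$, and $\ML(S)$ with $\ML(S^d)^J$. It identifies Thurston's compactification of $\T(S)$ with the closure of $\T(S^d)^J$. Each $\mu\in\ML(S)$ is a disjoint sum of weighted arcs, weighted boundary curves, and a measured lamination in the interior of $S$. The double of $\beta\in\B$ is $2\beta$. Lengths and intersection numbers on $S$ are half of those of the doubles, so that $i(\alpha,\beta)$ is the number of endpoints of $\alpha\in\A$ on $\beta\in\B$. The arc metric, also denoted by $d$, satisfies
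\begin{equation}\label{eq:arc}
d(X,Y)=\log\sup_{\gamma\in\A\cup\B}\frac{\ell_\gamma(Y)}{\ell_\gamma(X)}
=\log\max_{\eta\in\ML(S)\setminus\{0\}}\frac{\ell_\eta(Y)}{\ell_\eta(X)}=d(X^d,Y^d),
\end{equation}
and its symmetrization induces the usual topology. We put $E_\mu(X)=E_{\mu^d}(X^d)$.

Properties (P3) and (P4) hold on $S$. For (P4), note that the covector $\mathrm d_{X^d}\log\ell_{\eta^d}$ is $J$-invariant. It is therefore determined by its restriction to the $J$-invariant tangent vectors, which form $T_X\T(S)$.

\section{An inequality for length functions}\label{sec:inequality}

\begin{proposition}\label{pro:key}
For every nonzero $\mu\in\ML^G$ there is a path $(Z_t)_{t\in\R}$ in $\T^G$ such that, for every $\eta\in\ML(\Sigma)$, the function $t\mapsto e^{-t}\ell_\eta(Z_t)$ is non-increasing and tends to $i(\mu,\eta)$ as $t\to+\infty$. In particular,
\begin{equation}\label{eq:key}
e^t\,i(\mu,\eta)\le\ell_\eta(Z_t),\qquad d(Z_s,Z_t)\le t-s\quad(s\le t).
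\end{equation}
\end{proposition}

The path is a harmonic map ray, and the ideas of the proof are those of Wolf \cite{Wolf}, who treats closed surfaces. We give a direct argument that allows punctures and symmetries.

\begin{proof}
By Nielsen realization \cite{Ker83}, $G$ acts by isometries of a complete hyperbolic metric $\sigma$ of finite area on $\Sigma$. By the Hubbard--Masur theorem \cite{HM,Gardiner}, there is a unique integrable holomorphic quadratic differential $q$ on $(\Sigma,\sigma)$ whose vertical foliation corresponds to $\mu$. Thus, in natural coordinates where $q=(dx+i\,dy)^2$, we have
\[
i(\mu,\gamma)=\inf_{c}\int_c|dx|
\]
for every simple closed curve $\gamma$, the infimum being over curves $c$ homotopic to $\gamma$. By uniqueness, each element of $G$ pulls $q$ back to $q$ or $\bar q$. Hence $|q|$ and $\operatorname{Re}q$ are $G$-invariant. Put $\kappa_t=e^{2t}|q|/(4\sigma)$. Since $q$ has at most simple poles, $\kappa_t$ tends to $0$ in the cusps.

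\medskip
\textbf{I. The equation.} Let $\Delta_\sigma$ be the Laplacian of $\sigma$, and consider
\begin{equation}\label{eq:bochner}
\Delta_\sigma u=2e^u-2\kappa_t^2e^{-u}-2.
\end{equation}
The constant $0$ is a subsolution and any large constant is a supersolution. Solving on an exhaustion of $\Sigma$ and passing to the limit, we obtain a bounded smooth solution $u_t$.

For any bounded solution $u_t$, put $w_t=u_t-\log\kappa_t$ on the complement $\Sigma^*$ of the zeros of $q$. Since $\sigma$ has curvature $-1$, in natural coordinates \eqref{eq:bochner} becomes
\begin{equation}\label{eq:sinh}
(\partial_x^2+\partial_y^2)\,w_t=e^{2t}\sinh w_t.
\end{equation}
The function $w_t$ tends to $+\infty$ at the zeros and at the punctures, so it attains a minimum. By \eqref{eq:sinh} this minimum is nonnegative, and the strong maximum principle gives $w_t>0$.

Let $s\le t$. The function $v=u_t-u_s-2(t-s)$ is bounded and smooth on $\Sigma$, and equals $w_t-w_s$ on $\Sigma^*$. By \eqref{eq:sinh}, $\Delta_\sigma v>0$ at the points of $\Sigma^*$ where $v>0$. So $\max(v,0)$ is a bounded subharmonic function on a closed surface with finitely many points removed. It is therefore constant, and the constant must be $0$. This proves that
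\begin{equation}\label{eq:monotone}
0<w_t\le w_s\qquad(s\le t).
\end{equation}
The case $s=t$ of this argument shows that the bounded solution is unique. In particular it is $G$-invariant.

\medskip
\textbf{II. The metrics.} The tensor
\[
m_t=\big(e^{u_t}+\kappa_t^2e^{-u_t}\big)\sigma+\tfrac12e^{2t}\operatorname{Re}q
\]
is smooth and $G$-invariant. Its eigenvalues with respect to $\sigma$ are $e^{u_t}(1\pm e^{-w_t})^2$, with $e^{-w_t}=0$ at the zeros of $q$. They are bounded above and away from $0$, so $m_t$ is a complete metric of finite area. On $\Sigma^*$,
\begin{equation}\label{eq:metric}
e^{-2t}m_t=\cosh^2(w_t/2)\,dx^2+\sinh^2(w_t/2)\,dy^2.
\end{equation}
The curvature of $m_t$ is thus $-e^{-2t}(\partial_x^2+\partial_y^2)w_t/\sinh w_t=-1$. Let $Z_t\in\T^G$ be the class of $m_t$. By \eqref{eq:monotone} and \eqref{eq:metric}, $e^{-2t}m_t$ is non-increasing in $t$ and is at least $dx^2$. Hence $e^{-t}\ell_\gamma(Z_t)$ is non-increasing and at least $i(\mu,\gamma)$, for every simple closed curve $\gamma$. By density the same is true on $\ML(\Sigma)$.

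\medskip
\textbf{III. The limit.} The Gauss--Bonnet formula for $m_t$ reads
\[
\int_\Sigma\sinh w_t\,|q|=4\pi|\chi(\Sigma)|\,e^{-2t}.
\]
Since $w_t$ is positive and subharmonic, the mean value inequality shows that $w_t\to0$ locally uniformly on $\Sigma^*$. Given $\gamma$ and $\epsilon>0$, choose a smooth representative $c\subset\Sigma^*$ of $\gamma$ with $\int_c|dx|<i(\mu,\gamma)+\epsilon$. By \eqref{eq:metric}, the length of $c$ for $e^{-2t}m_t$ tends to $\int_c|dx|$. Therefore $e^{-t}\ell_\gamma(Z_t)\to i(\mu,\gamma)$, and by (P1) this convergence extends to $\ML(\Sigma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:horo}}\label{sec:horo}

Let $\mu\in\ML^G\setminus\{0\}$, and let $Z_t$ be given by Proposition \ref{pro:key}. By \eqref{eq:key}, $e^tE_\mu(Z_t)\le1$. Testing the maximum defining $E_\mu$ on a fixed $\eta$ with $i(\mu,\eta)>0$, we see that $e^tE_\mu(Z_t)\to1$. Together with \eqref{eq:limit}, this gives
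\begin{equation}\label{eq:ray}
1\ge e^tE_\mu(Z_t)\longrightarrow1,\qquad d(X,Z_t)-t\longrightarrow\log E_\mu(X).
\end{equation}

\begin{lemma}\label{lem:ratio}
For all nonzero $\mu,\nu\in\ML^G$,
\[
\sup_{X\in\T^G}\frac{E_\nu(X)}{E_\mu(X)}=M(\nu,\mu).
\]
In particular, $E_\nu\le E_\mu$ on $\T^G$ if and only if $\nu\le\mu$.
\end{lemma}

\begin{proof}
Clearly $E_\nu\le M(\nu,\mu)E_\mu$. Conversely, suppose that $E_\nu\le cE_\mu$ on $\T^G$. For every $\eta\in\ML(\Sigma)$, invariant or not,
\[
i(\nu,\eta)\le E_\nu(Z_t)\,\ell_\eta(Z_t)\le c\,e^{-t}\ell_\eta(Z_t)\longrightarrow c\,i(\mu,\eta).
\]
So $M(\nu,\mu)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
\textbf{(i)} The closure of $\T^G$ is fixed pointwise by $G$, and it contains $\PML^G$ by Proposition \ref{pro:key}. It is therefore equal to $\T^G\cup\PML^G$. By (P1), the map $Z\mapsto\Phi_Z|_{\T^G}$ is continuous on this compact set, and it suffices to show that it is injective.

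For $Z\in\T^G$, the function $\Phi_Z$ attains its minimum at $Z$ and nowhere else. For $[\mu]\in\PML^G$, the function $\Phi_\mu$ is unbounded below on $\T^G$, by \eqref{eq:ray}. Finally, if $\Phi_\mu=\Phi_\nu$ on $\T^G$, we rescale $\nu$ so that $E_\mu=E_\nu$ on $\T^G$. Lemma \ref{lem:ratio} then gives $\mu=\nu$.

\medskip
\textbf{(ii)} The definitions give $E_\mu(X)\le e^{d(X,Y)}E_\mu(Y)$. So, for $s\le t$, \eqref{eq:key} and \eqref{eq:ray} yield
\[
t-s\ \ge\ d(Z_s,Z_t)\ \ge\ t-s+\log\big(e^sE_\mu(Z_s)\big),
\]
and the last term tends to $0$ as $s\to\infty$. Choose a path $c$ in $\T^G$ with $c(0)=X_0$ and $c(t)=Z_{t-\log E_\mu(X_0)}$ for large $t$. By \eqref{eq:ray}, $d(c(0),c(s))-s\to0$. Hence $c$ is an almost-geodesic, and it converges to $\Phi_\mu$.

\medskip
\textbf{(iii)} Put $K=\log M(\nu,\mu)+\log\big(E_\mu(X_0)/E_\nu(X_0)\big)$. By (P2), we must show that $H(\Phi_\mu,\Phi_\nu)=K$. If $X_n\to[\mu]$ in $\T^G$, then for every $X\in\T^G$,
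\[
\Phi_\nu(X)-\Phi_{X_n}(X)\le d(X_0,X_n)+\Phi_\nu(X_n).
\]
Hence $H(\Phi_\mu,\Phi_\nu)\ge\sup_{\T^G}(\Phi_\nu-\Phi_\mu)$, which equals $K$ by Lemma \ref{lem:ratio}. On the other hand, $E_\nu(Z_t)\le M(\nu,\mu)e^{-t}$, so that
\[
d(X_0,Z_t)+\Phi_\nu(Z_t)\le d(X_0,Z_t)-t+\log M(\nu,\mu)-\log E_\nu(X_0).
\]
By \eqref{eq:ray}, the right-hand side tends to $K$.
\end{proof}

\section{Arcs and measured laminations}\label{sec:arcs}

From now on $S$ has nonempty boundary. We say that $\mu,\nu\in\ML(S)$ are \emph{disjoint} if $i(\mu,\nu)=0$, and that they \emph{meet} otherwise.

\subsection{Decompositions by arcs}\label{sec:hex}
A \emph{decomposition} is a maximal set $\Delta\subset\A$ of pairwise disjoint arcs. It cuts a hyperbolic structure into \emph{pieces} of two kinds: right-angled hexagons, whose sides lie alternately in $\Delta$ and in $\partial S$, and once-punctured discs with one side in $\Delta$ and one in $\partial S$. We label each side in $\Delta$ by the corresponding arc, so that every label occurs exactly twice. A hexagon is \emph{regular} if its three labels are distinct, and \emph{folded} otherwise.

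If the labelled sides of a hexagon have lengths $x_1,x_2,x_3$, the length $\theta$ of the boundary side opposite the first one is given by
\begin{equation}\label{eq:hex}
\cosh\theta=\frac{\cosh x_1+\cosh x_2\cosh x_3}{\sinh x_2\sinh x_3}.
\end{equation}
The two sides of a punctured piece have lengths $x$ and $\theta$ related by
\begin{equation}\label{eq:cusp}
\sinh(x/2)\sinh(\theta/2)=1.
\end{equation}
See \cite[Chapter 2]{Buser}. Each piece is determined by the lengths of its labelled sides, which are arbitrary. Thus the functions $x_\alpha=\ell_\alpha$, $\alpha\in\Delta$, are global real-analytic coordinates $\T(S)\to(0,\infty)^\Delta$.

Suppose that $\Delta$ has more than one element. Then for each $\alpha\in\Delta$ there is an element $\alpha^*\in\A\cup\B$ which meets $\alpha$ and no other arc of $\Delta$:
\begin{enumerate}[(a)]
\item if $\alpha$ lies between two distinct hexagons, $\alpha^*$ is the other diagonal of the octagon that they form;
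\item if $\alpha$ lies between a hexagon and a punctured piece, their union has two boundary sides, $\alpha$ joins one of them to itself around the puncture, and $\alpha^*$ does the same for the other;
\item if $\alpha$ occurs twice in one hexagon, the boundary side between the two occurrences closes up to a boundary curve, and this is $\alpha^*$.
\end{enumerate}
In case (a), $\alpha^*$ is the only arc outside $\Delta$ which is disjoint from $\Delta\setminus\{\alpha\}$.

\begin{lemma}\label{lem:null}
Let $\gamma\in\A\cup\B$ and $\eta\in\ML(S)$. If $\eta$ is disjoint from every measured lamination disjoint from $\gamma$, then $\eta$ is a multiple of $\gamma$.
\end{lemma}

\begin{proof}
If $\gamma$ is an arc, choose a decomposition $\Delta$ containing it. Then $\eta$ is disjoint from $\Delta$, so it is a weighted sum of arcs of $\Delta$. For $\alpha\in\Delta\setminus\{\gamma\}$, the element $\alpha^*$ is disjoint from $\gamma$, so $\alpha$ has weight zero.

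If $\gamma\in\B$, then $\eta$ is disjoint from all boundary curves and all interior curves. Hence it is a weighted sum of boundary curves. For $\beta\in\B\setminus\{\gamma\}$, there is an essential arc with both endpoints on $\beta$, so $\beta$ has weight zero.
\end{proof}

\subsection{Isolated atoms}
A nonzero $\mu\in\ML(S)$ is an \emph{atom} if every $\nu\in\ML(S)$ with $\nu\le\mu$ is a multiple of $\mu$. The atoms are the weighted elements of $\A\cup\B$ and the ergodic measured laminations in the interior of $S$. An atom is \emph{isolated} if its class is an isolated point of the set of classes of atoms in $\PML(S)$.

\begin{lemma}\label{lem:isolated}
The isolated atoms are exactly the weighted elements of $\A\cup\B$.
\end{lemma}

\begin{proof}
An interior atom which is not a curve is a limit of weighted interior curves. An interior curve $\gamma$ meets some arc $\alpha$, and the images of $\alpha$ under powers of the Dehn twist along $\gamma$ converge projectively to $\gamma$. So interior atoms are not isolated.

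Let $\gamma\in\A\cup\B$ and let $\mu_n\to\gamma$ be a sequence of atoms. Fix a hyperbolic structure on $S$, and a lift $\tilde\gamma$ of the closed geodesic underlying $\gamma^d$ to the universal cover of the double. There are lifts $l_n$ of leaves of $\mu_n^d$ which converge to $\tilde\gamma$. A leaf of $\mu_n^d$ can cross $\partial S$ only at right angles.

If $\gamma$ is an arc, $\tilde\gamma$ is the common perpendicular of two lifts of boundary curves. For large $n$, $l_n$ crosses both, so $l_n=\tilde\gamma$. If $\gamma$ is a boundary curve, then for large $n$, $l_n$ is not orthogonal to $\tilde\gamma$ and so does not cross it. By the collar lemma, the leaves of a measured lamination which are disjoint from $\gamma$ stay outside a fixed collar of $\gamma$. Again $l_n=\tilde\gamma$ for large $n$. In both cases $\gamma$ is a leaf of the atom $\mu_n$, so $[\mu_n]=[\gamma]$.
\end{proof}

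\subsection{Surfaces without interior curves}\label{sec:small}
There are three such surfaces. Their Teichm\"uller spaces have dimensions $1$, $2$ and $3$.

\medskip
\emph{The twice-punctured disc.} Here $\A=\{\alpha\}$ and $\B=\{\beta\}$, and \eqref{eq:cusp} gives $\sinh(\ell_\alpha/2)\sinh(\ell_\beta/4)=1$. So there is an involution $\iota$ of $\T(S)$ with
\[
\ell_\beta\circ\iota=2\ell_\alpha,\qquad\ell_\alpha\circ\iota=\ell_\beta/2.
\]
By \eqref{eq:arc} it is an isometry. Homeomorphisms act trivially on $\T(S)$, and $\iota$ does not.

\medskip
\emph{The once-punctured annulus.} Here $\B=\{\beta_1,\beta_2\}$ and $\A=\{\alpha_{11},\alpha_{12},\alpha_{22}\}$, where $\alpha_{jk}$ joins $\beta_j$ to $\beta_k$. With $y_j=\ell_{\beta_j}/2$, the formulas for a pair of pants with one cusp are
\begin{equation}\label{eq:annulus}
\cosh\ell_{\alpha_{12}}=\frac{1+\cosh y_1\cosh y_2}{\sinh y_1\sinh y_2},\qquad
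\cosh\frac{\ell_{\alpha_{jj}}}2=\frac{\cosh y_1+\cosh y_2}{\sinh y_j}.
\end{equation}

\emph{The sphere with three boundary components.} Here $\A$ consists of the three seams $\alpha_{12},\alpha_{23},\alpha_{31}$ and the three arcs $\alpha_{jj}$. Let $\{j,k,l\}=\{1,2,3\}$. The surface is made of two copies of a right-angled hexagon, in which a side of length $\ell_{\beta_j}/2$ is opposite to a side of length $\ell_{\alpha_{kl}}$. The common perpendicular of these two sides has length $\ell_{\alpha_{jj}}/2$. Doubling the same hexagon along the other three sides defines an involution $\iota$ with
\[
\ell_{\beta_j}\circ\iota=2\ell_{\alpha_{kl}},\qquad
\ell_{\alpha_{kl}}\circ\iota=\ell_{\beta_j}/2,\qquad
\ell_{\alpha_{jj}}\circ\iota=\ell_{\alpha_{jj}}.
\]
By \eqref{eq:arc} it is an isometry. The mapping class group acts as the group $\mathfrak S_3$ of permutations of the boundary lengths, and $\iota$ commutes with this group. It does not belong to $\mathfrak S_3$, since it does not fix all the structures with three equal boundary lengths.

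\section{Extension of local isometries}\label{sec:local}

\begin{lemma}\label{lem:open}
Let $\gamma\in\A\cup\B$, let $U\subset\T(S)$ be open, and let $Y_0\in U$. There are a nonempty open set $V\subset U$ and an open neighbourhood $W\subset U$ of $Y_0$ such that
\[
d(X,Y)=\log\ell_\gamma(Y)-\log\ell_\gamma(X)\qquad\text{for all }(X,Y)\in V\times W.
\]
\end{lemma}

\begin{proof}
The support of $\gamma^d$ is a simple closed geodesic of $Y_0^d$. Complete it to a maximal lamination $\lambda$ by adding finitely many leaves, each end of which spirals to this geodesic or goes to a cusp. The only measured laminations supported in $\lambda$ are the multiples of $\gamma^d$. Let $v$ be the stretch vector of $\lambda$ at $Y_0^d$, and put $v'=\frac12(v+J_*v)$. Then $v'$ is tangent to $\T(S)$, and $v$ and $v'$ give the same derivative to the length of any symmetric lamination. By (P5),
\[
\mathrm d\log\ell_\gamma(v')=1,\qquad \mathrm d\log\ell_\eta(v')<1\quad\text{for }[\eta]\in\PML(S)\setminus\{[\gamma]\}.
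\]

Let $Q$ be the closure in $\PML(S)$ of $(\A\cup\B)\setminus\{\gamma\}$. It is compact, and it does not contain $[\gamma]$, by Lemma \ref{lem:isolated}. Let $c$ be a smooth path in $U$ with $c(0)=Y_0$ and $\dot c(0)=v'$. By (P3) and the compactness of $Q$, the strict inequality
\[
\frac{\ell_\gamma(Y)}{\ell_\gamma(X)}>\max_{[\eta]\in Q}\frac{\ell_\eta(Y)}{\ell_\eta(X)}
\]
holds at $(X,Y)=(c(-t),Y_0)$ for small $t>0$. It persists in a neighbourhood of this pair, and the lemma follows from \eqref{eq:arc}.
\end{proof}

\begin{proposition}\label{pro:extend}
Let $f:U\to U'$ be as in Theorem \ref{thm:rigid}. Then $f$ extends to a bijective isometry $f:\T(S)\to\T(S')$. Moreover, for each $\gamma\in\A\cup\B$ there is a nonzero $P\gamma\in\ML(S')$ such that
\begin{equation}\label{eq:P}
\ell_\gamma=\ell_{P\gamma}\circ f\qquad\text{on }\T(S).
\end{equation}
\end{proposition}

\begin{proof}
The map $f$ is a homeomorphism. Fix $\gamma$ and put $u=\log\ell_\gamma\circ f^{-1}$. By \eqref{eq:arc}, $u(Y)-u(X)\le d(X,Y)$ on $U'$. By (P3), $d$ is locally bounded by a Riemannian distance, so $u$ is locally Lipschitz.

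Let $Y_0\in U$ and take $V,W$ from Lemma \ref{lem:open}. Then $d(X,Y)=u(Y)-u(X)$ on $f(V)\times f(W)$. By Rademacher's theorem, $u$ is differentiable at some point $X_1\in f(V)$. Given $Y\in f(W)$, choose $\eta\in\ML(S')$ realizing $d(X_1,Y)$, normalized by $\log\ell_\eta(X_1)=u(X_1)$. Then $u(Y)=\log\ell_\eta(Y)$. For $X\in f(V)$, we have
\[
0\le d(X,Y)-\log\frac{\ell_\eta(Y)}{\ell_\eta(X)}=\log\ell_\eta(X)-u(X),
\]
with equality at $X_1$. Therefore $\mathrm d_{X_1}\log\ell_\eta=\mathrm d_{X_1}u$. By (P4) and the normalization, $\eta$ does not depend on $Y$. Thus $\ell_\gamma\circ f^{-1}=\ell_\eta$ on $f(W)$.

Since $Y_0$ is arbitrary, $\ell_\gamma\circ f^{-1}$ is real-analytic on $U'$. Since $U'$ is connected, it agrees on all of $U'$ with a single length function, which we call $\ell_{P\gamma}$.

Now choose a decomposition $\Delta$ of $S$. Using the coordinates of \S\ref{sec:hex}, define a real-analytic map $f_2:\T(S')\to\T(S)$ by
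\[
\ell_\alpha(f_2(Y))=\ell_{P\alpha}(Y)\qquad(\alpha\in\Delta).
\]
It agrees with $f^{-1}$ on $U'$. By analytic continuation, $\ell_\gamma\circ f_2=\ell_{P\gamma}$ on $\T(S')$ for all $\gamma\in\A\cup\B$. By \eqref{eq:arc}, $f_2$ does not increase distances. Exchanging $S$ and $S'$, we obtain a real-analytic extension $f_1:\T(S)\to\T(S')$ of $f$ which does not increase distances either. The two compositions of $f_1$ and $f_2$ are real-analytic and equal to the identity on open sets. Hence $f_1$ and $f_2$ are mutually inverse isometries.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

By Proposition \ref{pro:extend}, we may assume that $f:\T(S)\to\T(S')$ is a bijective isometry. We write $\A'$ and $\B'$ for the arcs and boundary curves of $S'$, and we take $f(X_0)$ as the base point of $\T(S')$.

\subsection{The action at infinity}
The map $f$ extends to a homeomorphism of the horofunction compactifications. By Theorem \ref{thm:horo}(i), there is therefore a positively homogeneous homeomorphism
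\[
F:\ML(S)\setminus\{0\}\longrightarrow\ML(S')\setminus\{0\}
\qquad\text{with}\qquad E_{F\mu}\circ f=E_\mu.
\]
Indeed, the class of $F\mu$ is determined by $\Phi_{F\mu}\circ f=\Phi_\mu$, and its scale by $E_{F\mu}(f(X_0))=E_\mu(X_0)$.

By Lemma \ref{lem:ratio}, $F$ and $F^{-1}$ preserve the order $\le$. So they preserve atoms and isolated atoms. They also preserve disjointness, because two measured laminations are disjoint exactly when they have a common upper bound. By Lemma \ref{lem:isolated}, there are a bijection $\varphi:\A\cup\B\to\A'\cup\B'$ and constants $k_\gamma>0$ such that
\[
F\gamma=k_\gamma\,\varphi(\gamma).
\]
Both $\varphi$ and its inverse preserve disjointness.

\begin{lemma}\label{lem:dual}
For $\gamma\in\A\cup\B$ and $\mu\in\ML(S)\setminus\{0\}$, we have $i(F\mu,P\gamma)=i(\mu,\gamma)$. Moreover, $P\gamma=r_\gamma\varphi(\gamma)$ for some $r_\gamma>0$, so that
\begin{equation}\label{eq:scale}
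\ell_\gamma=r_\gamma\,\ell_{\varphi(\gamma)}\circ f.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_t$ be the path associated with $\mu$ in Proposition \ref{pro:key}. By Theorem \ref{thm:horo}(i), $f(Z_n)\to[F\mu]$. Choose $c_n>0$ with $c_n\ell_\eta(f(Z_n))\to i(F\mu,\eta)$ for all $\eta$. By \eqref{eq:limit},
\[
c_n\,e^{d(X_0,Z_n)}\longrightarrow E_{F\mu}(f(X_0))=E_\mu(X_0).
\]
Comparing with \eqref{eq:ray}, we get $c_ne^n\to1$. Hence, by \eqref{eq:P},
\[
i(F\mu,P\gamma)=\lim e^{-n}\ell_{P\gamma}(f(Z_n))=\lim e^{-n}\ell_\gamma(Z_n)=i(\mu,\gamma).
\]
If $F\mu$ is disjoint from $\varphi(\gamma)$, then $\mu$ is disjoint from $\gamma$, and so $F\mu$ is disjoint from $P\gamma$. Lemma \ref{lem:null} now shows that $P\gamma$ is a multiple of $\varphi(\gamma)$.
\end{proof}

By (P4), the relation \eqref{eq:scale} characterizes $\varphi$. In particular, the bijection associated with a composition of isometries is the composition of the associated bijections.

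\subsection{Boundary curves}

\begin{lemma}\label{lem:boundary}
After replacing $f$ by $f\circ\iota$ if necessary, when $S$ is one of the two exceptional surfaces, we have $\varphi(\B)=\B'$ and $\varphi(\A)=\A'$.
\end{lemma}

\begin{proof}
A surface has interior curves if and only if it has non-isolated atoms, so this property holds for both $S$ and $S'$ or for neither. If it holds, every essential arc meets an interior curve. Then $\B$ is the set of elements of $\A\cup\B$ which are disjoint from all non-isolated atoms, and likewise for $\B'$. So $\varphi(\B)=\B'$.

Otherwise $S$ and $S'$ are among the surfaces of \S\ref{sec:small}. Their Teichm\"uller spaces have the same dimension, so we may assume that $S'=S$. For the twice-punctured disc, $\varphi$ either fixes or exchanges $\alpha$ and $\beta$, and $\iota$ exchanges them.

On the sphere with three boundary components, each $\alpha_{jj}$ meets four elements of $\A\cup\B$, while each seam or boundary curve meets three. So $\varphi$ permutes the six seams and boundary curves. The relation of meeting makes these a cycle of length six, in which the two types alternate. Hence $\varphi$ preserves or exchanges the two types, and $\iota$ exchanges them.

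Consider finally the once-punctured annulus. Exactly five pairs $\{\gamma,\delta\}$ in $\A\cup\B$ meet. For these pairs, the image of $(\ell_\gamma,\ell_\delta):\T(S)\to(0,\infty)^2$ is the region defined respectively by
\begin{align*}
\sinh(\ell_{\beta_j}/2)\,\sinh(\ell_{\alpha_{12}})&>1&&(j=1,2),\\
\sinh(\ell_{\beta_j}/4)\,\sinh(\ell_{\alpha_{jj}}/2)&>1&&(j=1,2),\\
\sinh(\ell_{\alpha_{11}}/4)\,\sinh(\ell_{\alpha_{22}}/4)&>1/2.
\end{align*}
The first two lines follow from \eqref{eq:annulus} by fixing $y_j$ and letting the other variable range over $(0,\infty)$. For the third, \eqref{eq:annulus} gives
\[
4\sinh^2\frac{\ell_{\alpha_{11}}}4\,\sinh^2\frac{\ell_{\alpha_{22}}}4
=\frac{(\cosh y_2+e^{-y_1})(\cosh y_1+e^{-y_2})}{\sinh y_1\sinh y_2}>1.
\]
Along a level curve of $\ell_{\alpha_{11}}$, the quotient tends to $+\infty$ at the end where $y_2\to0$, and to $1$ at the end where $y_1,y_2\to\infty$.

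By \eqref{eq:scale}, the regions for $(\gamma,\delta)$ and $(\varphi(\gamma),\varphi(\delta))$ differ by a rescaling of the two coordinates. Suppose that the curves $\sinh x\sinh y=\rho$ and $\sinh(ax)\sinh(by)=\rho'$ coincide, with $a,b>0$. Comparing the exponential rates of decay at their two ends gives $a=b=1$, and then $\rho=\rho'$. So the constant on the right of each inequality is preserved by $\varphi$. It follows that $\varphi$ preserves the pair $\{\alpha_{11},\alpha_{22}\}$. Of the three remaining elements, $\beta_1$ and $\beta_2$ meet a member of this pair and $\alpha_{12}$ does not. Hence $\varphi(\B)=\B$.
\end{proof}

We assume from now on that $\varphi(\B)=\B'$. Then $\varphi$ takes decompositions of $S$ to decompositions of $S'$. Given a decomposition $\Delta$, let $L(x)$ be the total boundary length of $S$ as a function of the coordinates $x=(x_\alpha)_{\alpha\in\Delta}$. Let $L'(x)$ be the corresponding function for $S'$ and $\varphi(\Delta)$, whose arcs we also index by $\Delta$.

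\subsection{The scaling factors}

\begin{lemma}\label{lem:one}
We have $r_\gamma=1$ for every $\gamma\in\A\cup\B$. In particular, $L=L'$.
\end{lemma}

\begin{proof}
An arc meets either one boundary curve twice or two boundary curves once each. Since $\varphi$ preserves disjointness,
\[
i(\varphi(\alpha),\varphi(\beta))=i(\alpha,\beta)\qquad(\alpha\in\A,\ \beta\in\B).
\]
By Lemma \ref{lem:dual} we also have $i(F\beta,P\alpha)=i(\beta,\alpha)$. So $k_\beta r_\alpha=1$ whenever $\alpha$ meets $\beta$. Any two boundary curves are joined by an arc. Hence all the $k_\beta$ are equal, and all the $r_\alpha$, $\alpha\in\A$, are equal to a single number $r$. In the coordinates given by $\Delta$ and $\varphi(\Delta)$, the map $f$ is $x\mapsto x/r$.

Let $\beta\in\B$ and let $\alpha\in\Delta$ be an arc meeting $\beta$. Let $x_\alpha\to0$, keeping the other coordinates fixed. By \eqref{eq:hex} and \eqref{eq:cusp}, a boundary side of a piece has length $m\log(1/x_\alpha)+O(1)$, where $m\in\{0,1,2\}$ is the number of its endpoints that lie on $\alpha$. Therefore
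\[
\ell_\beta=2\,i(\alpha,\beta)\log(1/x_\alpha)+O(1).
\]
The same estimate holds for $\ell_{\varphi(\beta)}\circ f$, so $r_\beta=1$. Summing over $\beta$, we obtain $L(x)=L'(x/r)$.

Now let all the coordinates be equal to $t$, and let $t\to\infty$. A boundary side has length asymptotic to $2e^{-t/2}$ in a hexagon, and to $4e^{-t/2}$ in a punctured piece. Thus $\log L(t,\dots,t)$ and $\log L'(t,\dots,t)$ are both asymptotic to $-t/2$, and $r=1$.
\end{proof}

\subsection{Construction of the homeomorphism}
Fix a decomposition $\Delta$. We label the sides of the pieces of $\varphi(\Delta)$ by $\Delta$, using $\varphi$.

\begin{lemma}\label{lem:homeo}
There is a homeomorphism $h:S\to S'$ with $h(\alpha)=\varphi(\alpha)$ for all $\alpha\in\Delta$.
\end{lemma}

The idea of matching two decompositions and propagating an orientation across flips is familiar from the study of arc complexes; compare Irmak and McCarthy \cite{IM}. Here the matching is read from length functions.

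\begin{proof}
\textbf{I. The pieces.} By \eqref{eq:hex} and \eqref{eq:cusp}, for $x\in(0,\infty)^\Delta$,
\[
\lim_{t\to\infty}\frac{L(tx)}{t}=\sum\max\big(x_{\alpha_1}-x_{\alpha_2}-x_{\alpha_3},\,0\big).
\]
The sum is over the boundary sides of the hexagons, $\alpha_1$ being the label opposite the side and $\alpha_2,\alpha_3$ the labels adjacent to it. The terms with $\alpha_1\in\{\alpha_2,\alpha_3\}$ vanish, and every hexagon contributes at least one other term. The linear forms in these other terms vanish on hyperplanes which meet $(0,\infty)^\Delta$, and distinct forms give distinct hyperplanes. The jumps of the gradient of the sum therefore determine these forms, with their multiplicities.

So $L$ determines the triples of labels of the hexagons, with multiplicities. As every label occurs twice, it also determines the labels of the punctured pieces. Since $L=L'$, we can choose a bijection $\Pi\mapsto\Pi'$ from the pieces of $S$ to those of $S'$ which preserves types and labels.

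\medskip
\textbf{II. Orientations.} Orient $S$ and $S'$. For a regular hexagon $\Pi$, put $\epsilon(\Pi)=1$ if the labels occur in the same cyclic order around $\Pi$ and $\Pi'$, and $\epsilon(\Pi)=-1$ otherwise. We claim that $\epsilon$ is constant.

Let $\Pi_1$ and $\Pi_2$ be regular hexagons adjacent along $\alpha_0$, with labels $(\alpha_0,\alpha_1,\alpha_2)$ and $(\alpha_0,\alpha_3,\alpha_4)$ in positive cyclic order. Put $C_j=\cosh x_{\alpha_j}$ and
\[
Q_{jk}=C_0^2+C_j^2+C_k^2+2C_0C_jC_k-1.
\]
The arcs $\alpha_0^*,\alpha_2,\alpha_3$ bound a hexagon. Its side opposite $\alpha_0^*$ is the union of two boundary sides, one of $\Pi_1$ and one of $\Pi_2$. Applying \eqref{eq:hex} to these three hexagons, together with the addition formula for $\cosh$, we obtain
\begin{equation}\label{eq:flip}
(C_0^2-1)\cosh\ell_{\alpha_0^*}=C_1C_4+C_2C_3+C_0(C_1C_3+C_2C_4)+\sqrt{Q_{12}Q_{34}}.
\end{equation}
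The arc $\alpha_0^*$ is characterized by disjointness, so $\varphi(\alpha_0^*)=\varphi(\alpha_0)^*$. By Lemma \ref{lem:one}, the lengths of these two flipped arcs are the same function of $x$. If $\epsilon(\Pi_1)\ne\epsilon(\Pi_2)$, the formula in $S'$ is \eqref{eq:flip} with $C_3$ and $C_4$ exchanged. The two right-hand sides differ by
\[
(C_0-1)(C_1-C_2)(C_3-C_4).
\]
This is not identically zero, because $\alpha_1\ne\alpha_2$ and $\alpha_3\ne\alpha_4$. Hence $\epsilon(\Pi_1)=\epsilon(\Pi_2)$.

A folded hexagon or a punctured piece has only one side glued to another piece. Since $S$ is connected, any two regular hexagons are therefore joined by a chain of adjacent regular hexagons. The claim follows.

\medskip
\textbf{III. Gluing.} After reversing the orientation of $S'$ if necessary, we may assume that $\epsilon=1$. Then every piece $\Pi$ admits an orientation-preserving homeomorphism onto $\Pi'$ which respects the labels. For folded hexagons and punctured pieces this is automatic, since their labels have only one cyclic order. In both surfaces, the two sides with a given label are glued by a map which reverses their boundary orientations, and such a map is unique up to isotopy. So the homeomorphisms of the pieces can be isotoped to fit together, and they define $h$.
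\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} and Corollary \ref{cor:group}]
With $f$ normalized as in Lemma \ref{lem:boundary}, Lemmas \ref{lem:one} and \ref{lem:homeo} give
\[
\ell_{\varphi(\alpha)}(f(X))=\ell_\alpha(X)=\ell_{\varphi(\alpha)}(h_*(X))\qquad(\alpha\in\Delta).
\]
The lengths of the arcs of $\varphi(\Delta)$ are coordinates on $\T(S')$, so $f=h_*$. Undoing the normalization, the original map is $h_*$ or $h_*\circ\iota$. This proves the theorem. The corollary follows from the theorem, applied to a connected component of the open set, and from the description of $\iota$ in \S\ref{sec:small}.
\end{proof}

We end with some questions that our arguments do not answer.

\begin{questions}
(a) When $\Sigma$ has punctures, is every point of $\PML^G$ the limit of a geodesic ray in $\T^G$, for all $G$? The paths of Proposition \ref{pro:key} are only shown to be almost-geodesics.

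(b) What are the isometries of $(\T^G,d)$ for an arbitrary orbifold $\Sigma/G$?

(c) Does the Finsler norm of the arc metric on a single tangent space determine the hyperbolic surface, up to the involutions $\iota$?
\end{questions}

\begin{thebibliography}{99}

\bibitem{AD} D. Alessandrini and V. Disarlo, \emph{Generalized stretch lines for surfaces with boundary}, arXiv:1911.10431.

\bibitem{ALPS} D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, \emph{The horofunction compactification of Teichm\"uller spaces of surfaces with boundary}, Topology Appl. 208 (2016); arXiv:1411.6208.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{DLRT} D. Dumas, A. Lenzhen, K. Rafi and J. Tao, \emph{Coarse and fine geometry of the Thurston metric}, Forum Math. Sigma 8 (2020).

\bibitem{Gardiner} F. P. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. 152 (1984), 57--76.

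\bibitem{HOP} Y. Huang, K. Ohshika and A. Papadopoulos, \emph{The infinitesimal and global Thurston geometry of Teichm\"uller space}, preprint, 2021.

\bibitem{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979), 221--274.

\bibitem{IM} E. Irmak and J. D. McCarthy, \emph{Injective simplicial maps of the arc complex}, Turkish J. Math. 34 (2010), 339--354.

\bibitem{Ivanov} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no. 14, 651--666.

\bibitem{Ker83} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{Ker85} S. P. Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv. 60 (1985), 17--30.

\bibitem{LPST} L. Liu, A. Papadopoulos, W. Su and G. Th\'eret, \emph{On length spectrum metrics and weak metrics on Teichm\"uller spaces of surfaces with boundary}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 255--274.

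\bibitem{Pan} H. Pan, \emph{Local rigidity of the Teichm\"uller space with the Thurston metric}, Sci. China Math. 66 (2023); arXiv:2005.11762.

\bibitem{PW} H. Pan and M. Wolf, \emph{Ray structures on Teichm\"uller space}, arXiv:2206.01371.

\bibitem{Thurston} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, 1986; arXiv:math/9801039.

\bibitem{Walsh} C. Walsh, \emph{The horoboundary and isometry group of Thurston's Lipschitz metric}, Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., 2014; arXiv:1006.2158.

\bibitem{Wolf} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. 29 (1989), 449--479.

\end{thebibliography}

\end{document}
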